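\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short construction of nonlocal Delaunay hypersurfaces]
{A short construction of Delaunay hypersurfaces with constant nonlocal mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e, Fall, and Weth proved that a smooth branch of periodic hypersurfaces of revolution, sharing
one constant value of the nonlocal mean curvature, bifurcates from a straight cylinder of $\R^N$.
We give a short proof of this theorem, the same for all $N\ge2$. It is set in a Banach algebra of
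absolutely convergent Fourier series. There the curvature operator is smooth because it is built from
a binomial series, and its linearization is inverted by dividing Fourier coefficients.
No regularity theory is used, and the hypersurfaces obtained are real analytic.
\end{abstract}

\maketitle

\section{Introduction and main result}

Fix $N\ge2$ and $\alpha\in(0,1)$. An open set $E\subset\R^N$ of class $C^2$ has, at each point
$x\in\partial E$, the nonlocal mean curvature (NMC)
\begin{equation}\label{eq:def}
H_E(x)=\lim_{\eps\to0}\int_{|y-x|\ge\eps}\frac{1_{E^c}(y)-1_E(y)}{|y-x|^{N+\alpha}}\,dy .
\end{equation}
This quantity is invariant under isometries and satisfies
$H_{\lambda E}(\lambda x)=\lambda^{-\alpha}H_E(x)$ for $\lambda>0$. It appears in the work of
Caffarelli, Roquejoffre, and Savin \cite{CRS} as the first variation of the fractional perimeter.

We are concerned with solids of revolution
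\[
E_u=\{(s,\zeta)\in\R\times\R^{N-1}\,:\,|\zeta|<u(s)\},\qquad u:\R\to(0,\infty).
\]
For the classical mean curvature in $\R^3$, Delaunay \cite{Delaunay} found a family of periodic
profiles $u$, issuing from a constant one, for which $\partial E_u$ has constant curvature.
A nonlocal counterpart was constructed by Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW} for
$N=2$, and by Cabr\'e, Fall, and Weth \cite[Theorem~1.1]{CFW} in every dimension. Our aim is to give
a short and self-contained proof of the latter result, which we now state. The H\"older spaces
$C^{m,\beta}(\R)$ carry their usual norms, with suprema taken over the whole line.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\alpha\in(0,1)$. There are $R>0$, $a_0>0$, a $C^\infty$ function
$\lambda:(-a_0,a_0)\to(0,\infty)$, and a family $(v_a)_{|a|<a_0}$ of even, $2\pi$-periodic, real
analytic functions, depending in a $C^\infty$ way on $a$ in every space $C^{m,\beta}(\R)$, such that
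the functions
\begin{equation}\label{eq:form}
u_a(s)=R+\frac{a}{\lambda(a)}\bigl\{\cos(\lambda(a)s)+v_a(\lambda(a)s)\bigr\}
\end{equation}
are positive and satisfy the following.
\begin{itemize}
\item[(i)] $\lambda(0)=1$ and $u_0\equiv R$. The function $(a,s)\mapsto u_a(s)$ is $C^\infty$, so that
$a\mapsto u_a$ is a $C^\infty$ curve in every space $C^{m,\beta}_{\rm loc}(\R)$.
\item[(ii)] If $a\ne0$, then $u_a$ is even and has minimal period $2\pi/\lambda(a)$.
\item[(iii)] The sets $E_{u_a}$ are pairwise distinct. Their NMC is constant, positive, and equal to
that of the straight cylinder $E_R$.
\item[(iv)] $v_0=0$, $\lambda'(0)=0$, and $\partial_au_a|_{a=0}=\cos(\cdot)$. For all $a$ and $s$,
\[
\int_{-\pi}^{\pi}v_a(t)\cos t\,dt=0,\qquad \lambda(-a)=\lambda(a),\qquad
u_{-a}(s)=u_a\Bigl(s+\frac{\pi}{\lambda(a)}\Bigr).
\]
\end{itemize}
\end{theorem}

In \cite{CFW} the branch is obtained in $C^{1,\beta}$ for one exponent $\beta\in(\alpha,1)$. The
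analyticity and the higher norms come here at no extra cost. One point of the wording of
\cite[Theorem~1.1]{CFW} had to be corrected. There $a\mapsto u_a$ is said to be smooth in the norm of
$C^{1,\beta}(\R)$, whereas the proof gives this for the profile $v_a$ of fixed period, and hence for
$u_a$ on bounded intervals, as above. For $u_a$ on the whole line the assertion would force
$\lambda\equiv1$, and we show in Proposition~\ref{prop:uniform} that it is false in general.

Bifurcation methods have since produced multiply periodic hypersurfaces with constant NMC (Minlend,
Niang, and Thiam \cite{MNT}) and periodic planar bands for anisotropic kernels (Alcover and Bruera
\cite{AB}). Bruera \cite{Bruera} studies the stability of the planar branch. The recent papers
\cite{AB,Bruera} keep the H\"older setting, and \cite{Bruera} takes the smoothness of the NMC operator
from \cite{CFW}. A different, variational, approach is due to D\'avila, del Pino, Dipierro, and
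Valdinoci \cite{DDDV} and to Cabr\'e, Csat\'o, and Mas \cite{CCM}. It gives periodic minimizers of
prescribed volume, rather than a branch.

Let us explain where the proof becomes shorter. We keep the scheme of \cite{CFSW,CFW}: rescale to a
fixed period, write the NMC as a boundary integral, and bifurcate from a simple eigenvalue as
Crandall and Rabinowitz \cite{CR} do. The work in \cite{CFW} lies in four steps, and we replace each
of them.

\emph{Smoothness of the operator.} In \cite{CFW} the derivatives of all orders are estimated in
H\"older norms through the Fa\`a di Bruno formula, separately for $N\ge3$ and $N=2$. In a weighted
Wiener algebra the singular integral converges absolutely \emph{in norm}, with a loss of exactly
$1+\alpha$ derivatives; see \eqref{eq:key}. The NMC is then a bounded bilinear map composed with a
power series, and no derivative has to be computed.

\emph{The linearization.} Instead of differentiating the boundary integral and tracking
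cancellations, we test with $1-\cos(ks)$. The perturbed set contains the cylinder and touches it at
$s=0$, so the eigenvalues can be read from \eqref{eq:def}.

\emph{Inversion.} Our norms involve only the moduli of the Fourier coefficients, so a lower bound on
the eigenvalues suffices. The expansion of the kernel, the Sobolev spaces, and the Schauder estimates
of \cite{CFW} are not needed.

\emph{Monotonicity of the eigenvalues.} We write the kernel as a superposition of Gaussians. This
avoids Bessel functions and any distinction between dimensions.

Two of these devices are borrowed from other problems. Expanding a nonlinear singular integral in a
Wiener algebra is a known method for fluid interfaces; see Duchon and Robert \cite{DR} on vortex sheets
and Constantin, C\'ordoba, Gancedo, and Strain \cite{CCGS} on the Muskat problem. The Gaussian
representation of the kernel was used in \cite{CCM} for a rearrangement inequality. We also mention
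that splitting the NMC into a linear singular part and a bounded coefficient is customary in H\"older
spaces (see, e.g., \cite[Section~3]{CN}), and that the linearization at a general hypersurface is
computed in \cite[Section~6]{FFMMM}. None of these results is assumed below.

Section~\ref{sec:op} introduces the operator and the spaces, and states the smoothness and
linearization result, Proposition~\ref{prop:H}. Theorem~\ref{thm:main} is deduced from it in
Section~\ref{sec:proof}, and the proposition is proved in Section~\ref{sec:smooth}.
Section~\ref{sec:uniform} is not part of the proof; it only justifies the correction mentioned above.

\section{The NMC operator acting on periodic profiles}\label{sec:op}

We use the notation
\[
\gamma=\frac{N+\alpha}{2},\qquad \omega=(t,\sigma)\in\Omega:=(\R\setminus\{0\})\times S^{N-2},
\qquad d\omega=dt\,d\sigma,\qquad p=|\sigma-e_1|,
\]
where $e_1$ is the first basis vector of $\R^{N-1}$. If $N=2$, then $d\sigma$ is the counting measure
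on $S^0=\{\pm1\}$. We also set $c_k(s)=\cos(ks)$ and $T_tu=u(\cdot+t)$. Constants $C>0$ depend only on
$N$ and $\alpha$.

\subsection{An integral expression for the NMC operator}
All questions of convergence reduce to the next lemma, which concerns
\[
G(t)=\int_{S^{N-2}}\frac{d\sigma}{(t^2+p^2)^{\gamma}}\qquad\text{and}\qquad
b=\int_\Omega\frac{p^2\,d\omega}{(t^2+p^2)^{\gamma}}>0 .
\]

\begin{lemma}\label{lem:G}
We have $G(t)\le C|t|^{-2-\alpha}$ for $t\neq0$, and $G(t)\ge C^{-1}|t|^{-2-\alpha}$ for $0<|t|\le1$.
Moreover, $b<\infty$.
\end{lemma}

\begin{proof}
The cap $\{p\le\rho\}\subset S^{N-2}$ has measure at most $C\rho^{N-2}$ for all $\rho>0$, and at least
$C^{-1}\rho^{N-2}$ if $\rho\le1$. Integrating over $\{p\le|t|\}$ gives the lower bound. This cap
contributes at most $C|t|^{-2-\alpha}$ to $G(t)$, and the shell $\{2^{j}|t|<p\le2^{j+1}|t|\}$ at most
$C(2^j|t|)^{-2-\alpha}$. Summing over $j\ge0$ gives the upper bound. Finally, integration in $t$ yields
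$b=C\int_{\{p>0\}}p^{3-N-\alpha}\,d\sigma$, to which the shell $\{2^{-j}<p\le2^{1-j}\}$, $j\ge0$,
contributes at most $C2^{-j(1-\alpha)}$.
\end{proof}

For a positive periodic function $u\in C^2(\R)$, the NMC of $E_u$ at $(s,u(s)\sigma)$ is independent
of $\sigma$ by symmetry. We call it $H(u)(s)$. The following formula is also the starting point of
\cite{CFW}; we include its derivation.

\begin{lemma}\label{lem:formula}
For such $u$ we have, pointwise in $s$ and with an absolutely convergent integral,
\begin{equation}\label{eq:H}
H(u)=\frac2\alpha\int_\Omega
\frac{\bigl(T_tu-u-t\,T_tu'+\frac12p^2u\bigr)\,(T_tu)^{N-2}}
{\bigl(t^2+(T_tu-u)^2+p^2\,u\,T_tu\bigr)^{\gamma}}\,d\omega .
\end{equation}
In particular, $H(\mu)=\mu^{-\alpha}H(1)=\mu^{-\alpha}b/\alpha>0$ for every constant $\mu>0$.
\end{lemma}

\begin{proof}
The integrand is bounded by a multiple of $(\min\{t^2,|t|\}+p^2)(t^2+p^2)^{-\gamma}$, which is
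integrable by Lemma~\ref{lem:G}. Let $x=(s,u(s)e_1)$. The field $(y-x)|y-x|^{-N-\alpha}$ has divergence
$-\alpha|y-x|^{-N-\alpha}$. Apply the divergence theorem to the parts of $E_u$ and $E_u^c$ in
$\{\eps<|y-x|<\ell\}$ and subtract. The outer sphere contributes $O(\ell^{-\alpha})$. The inner one
contributes $O(\eps^{1-\alpha})$, because $\partial E_u$ cuts it into two parts whose areas differ by
$O(\eps^N)$. Hence, with $\nu$ the outer normal,
\[
H(u)(s)=\frac2\alpha\int_{\partial E_u}\frac{(y-x)\cdot\nu(y)}{|y-x|^{N+\alpha}}\,dS(y).
\]
For $y=(s+t,u(s+t)\sigma)$ we have $\nu\,dS=(-u'(s+t),\sigma)\,u(s+t)^{N-2}\,d\omega$. Since
$\sigma\cdot e_1=1-p^2/2$, this is \eqref{eq:H}.
\end{proof}

\subsection{The function spaces and the linearized operator}
Let $Y$ and $X$ be the Banach spaces of real $2\pi$-periodic functions
$f(s)=\sum_{k\in\Z}\hat f(k)e^{iks}$ with the respective norms
\[
\|f\|_Y=\sum_{k\in\Z}e^{|k|}\,|\hat f(k)|,\qquad
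\|f\|_X=\sum_{k\in\Z}(1+|k|)^{1+\alpha}e^{|k|}\,|\hat f(k)| .
\]
Since $e^{|j+k|}\le e^{|j|}e^{|k|}$, we have $\|fg\|_Y\le\|f\|_Y\|g\|_Y$. Thus $Y$ is a commutative
Banach algebra with unit. The translations $T_t$ are isometries of both spaces, and $t\mapsto T_tf$ is
continuous in norm. Elements of $Y$ are real analytic, and $X\subset Y\subset C^{m,\beta}(\R)$
continuously for all $m$ and $\beta$.

The eigenvalues of the linearized operator will be expressed through
\[
h(\xi)=2\int_\R(1-\cos\xi t)\,G(t)\,dt,\qquad \xi\ge0,
\]
which is finite by Lemma~\ref{lem:G}. The next result is proved in Section~\ref{sec:smooth}.

\begin{proposition}\label{prop:H}
Let $\mu>0$ be a constant.
\begin{itemize}
\item[(i)] $H$ is a $C^\infty$ map from a ball of $X$ centered at $\mu$ into $Y$.
\item[(ii)] $DH(\mu)c_k=\mu^{-1-\alpha}\bigl(h(k\mu)-b\bigr)c_k$ for $k=0,1,2,\dots$
\end{itemize}
\end{proposition}

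\subsection{Estimates on the eigenvalues}

\begin{lemma}\label{lem:h}
The function $h$ is $C^1$ on $[0,\infty)$, with $h(0)=0$ and $h'(\xi)>0$ for $\xi>0$. Moreover,
$h(\xi)\ge C^{-1}\xi^{1+\alpha}$ for $\xi\ge1$.
\end{lemma}

\begin{proof}
Since $|t\sin\xi t|\,G(t)\le C\min\{\xi t^2,|t|\}\,|t|^{-2-\alpha}$, we may differentiate under the
integral. The same bound justifies the use of Fubini's theorem below. Euler's formula
$x^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty\tau^{\gamma-1}e^{-\tau x}\,d\tau$ gives
\[
G(t)=\int_0^\infty e^{-\tau t^2}g(\tau)\,d\tau,\qquad
g(\tau)=\frac{\tau^{\gamma-1}}{\Gamma(\gamma)}\int_{S^{N-2}}e^{-\tau p^2}\,d\sigma>0 .
\]
By the Fourier transform of the Gaussian,
\[
h'(\xi)=2\int_\R t\sin(\xi t)\,G(t)\,dt
=\sqrt\pi\,\xi\int_0^\infty\tau^{-3/2}e^{-\xi^2/(4\tau)}g(\tau)\,d\tau>0\qquad\text{for }\xi>0 .
\]
For $\xi\ge1$, Lemma~\ref{lem:G} yields
$h(\xi)\ge C^{-1}\int_0^{1/\xi}(\xi t)^2\,t^{-2-\alpha}\,dt\ge C^{-1}\xi^{1+\alpha}$.
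\end{proof}

\section{The bifurcation equation and proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:h} there is a unique $R>0$ with $h(R)=b$. By the same lemma, the eigenvalues
$m_k=R^{-1-\alpha}(h(kR)-h(R))$ of $DH(R)$ satisfy
\begin{equation}\label{eq:mk}
m_1=0\qquad\text{and}\qquad |m_k|\ge C^{-1}(1+k)^{1+\alpha}\quad\text{for }k=0,2,3,\dots
\end{equation}
We first solve $H(\mu+\varphi)=H(\mu)$ with $\varphi$ of period $2\pi$ and $\mu$ close to $R$, and then
rescale. Let
\[
Y_e=\{f\in Y: f\text{ even}\},\qquad X_\perp=\{v\in X: v\text{ even},\ \hat v(1)=0\}.
\]

\begin{proposition}\label{prop:branch}
There are $a_0>0$ and a $C^\infty$ curve
$(-a_0,a_0)\ni a\mapsto(\mu(a),v_a)\in(0,\infty)\times X_\perp$ with $(\mu(0),v_0)=(R,0)$ such that the
functions $\varphi_a=a(c_1+v_a)$ satisfy $\mu(a)+\varphi_a>0$ and
\[
H(\mu(a)+\varphi_a)=H(\mu(a)),\qquad \mu(-a)=\mu(a),\qquad \varphi_{-a}=T_\pi\varphi_a .
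\]
\end{proposition}

\begin{proof}
As in \cite{CR,CFSW}, we divide the equation by $a$. For $(a,\mu,v)$ near $(0,R,0)$ in
$\R\times\R\times X_\perp$, set
\[
\Psi(a,\mu,v)=\int_0^1DH\bigl(\mu+\theta a(c_1+v)\bigr)[c_1+v]\,d\theta ,
\]
so that $a\Psi(a,\mu,v)=H(\mu+a(c_1+v))-H(\mu)$. By Proposition~\ref{prop:H}(i), $\Psi$ is $C^\infty$.
It takes values in $Y_e$, since $H$ commutes with the reflection $s\mapsto-s$. As
$\Psi(0,\mu,v)=DH(\mu)[c_1+v]$, Proposition~\ref{prop:H}(ii) shows that $\Psi(0,R,0)=0$ and that
$D_{(\mu,v)}\Psi(0,R,0):\R\times X_\perp\to Y_e$ is the map
\[
\Bigl(\eta,\ \sum_{k\ne1}w_kc_k\Bigr)\longmapsto
\eta\,R^{-1-\alpha}h'(R)\,c_1+\sum_{k\ne1}m_kw_kc_k .
\]
This map has a bounded inverse, by $h'(R)>0$, \eqref{eq:mk}, and the definition of the norms. The
implicit function theorem gives a $C^\infty$ curve $(\mu(a),v_a)$ through $(R,0)$ which describes all
zeros of $\Psi$ near $(0,R,0)$.

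Since $H$ commutes with $T_\pi$ and $T_\pi c_1=-c_1$, we have
$\Psi(-a,\mu,-T_\pi v)=-T_\pi\Psi(a,\mu,v)$. By uniqueness, $\mu(-a)=\mu(a)$ and $v_{-a}=-T_\pi v_a$ for
small $a$, whence $\varphi_{-a}=T_\pi\varphi_a$. The positivity of $\mu(a)$ and $\mu(a)+\varphi_a$ holds
for $a_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (completed)]
Put $\lambda(a)=\mu(a)/R$ and define $u_a$ by \eqref{eq:form}. The dilation by $1/\lambda(a)$ maps
$E_{\mu(a)+\varphi_a}$ onto $E_{u_a}$ and $E_{\mu(a)}$ onto $E_R$. Hence $u_a>0$ and
$H(u_a)\equiv H(R)>0$.

Since $X$ embeds in every $C^{m,\beta}(\R)$, the curve $a\mapsto v_a$ is smooth in each of these spaces.
Therefore $v_a(s)$ and $u_a(s)$ are $C^\infty$ functions of $(a,s)$. The remaining claims of (i) and (iv)
are read from \eqref{eq:form} and Proposition~\ref{prop:branch}; in particular, $\lambda'(0)=0$ because
$\lambda$ is even.

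Finally, $\hat\varphi_a(1)=a/2$. If $a\ne0$, then $T_\ell\varphi_a=\varphi_a$ forces $e^{i\ell}=1$, so
the even function $\varphi_a$ has minimal period $2\pi$. This gives (ii). Suppose that $u_a=u_{a'}$. If
this function is constant, then $a=a'=0$. Otherwise (ii) gives $\lambda(a)=\lambda(a')$, hence
$\varphi_a=\varphi_{a'}$ and $a=a'$. This completes (iii).
\end{proof}

\section{Smoothness and linearization of the NMC operator}\label{sec:smooth}

\subsection{Smoothness}
We need two estimates for $u\in X$. The first follows from $|e^{ikt}-1|\le|kt|$:
\begin{equation}\label{eq:lip}
\|T_tu-u\|_Y\le|t|\,\|u\|_X .
\end{equation}
The second is the reason for our choice of spaces. We have
$|e^{i\xi}-1-i\xi e^{i\xi}|\le\min\{\xi^2,2|\xi|\}$, and this bound is integrable against
$|\xi|^{-2-\alpha}$ because $0<\alpha<1$. By Tonelli's theorem and the substitution $\xi=kt$,
\begin{equation}\label{eq:key}
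\begin{split}
\int_\R\frac{\|T_tu-u-t\,T_tu'\|_Y}{|t|^{2+\alpha}}\,dt
&=\sum_{k\in\Z}e^{|k|}|\hat u(k)|\,|k|^{1+\alpha}
\int_\R\frac{|e^{i\xi}-1-i\xi e^{i\xi}|}{|\xi|^{2+\alpha}}\,d\xi\\
&\le C\|u\|_X .
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:H}(i)]
Let $Z$ be the Banach algebra of bounded continuous maps $\Omega\to Y$, with the supremum norm, and let
$r=(t^2+\mu^2p^2)^{1/2}$. For $u\in X$ and $z\in Z$ put
\[
B(u,z)=\frac2\alpha\int_\Omega\bigl(T_tu-u-t\,T_tu'+\tfrac12p^2u\bigr)\,z(\omega)\,
\frac{d\omega}{r^{2\gamma}} .
\]
The integrand is a continuous $Y$-valued function, and $r^2\ge\min\{1,\mu^2\}(t^2+p^2)$. By
Lemma~\ref{lem:G} and \eqref{eq:key}, the integral converges absolutely in $Y$ and defines a bounded
bilinear map $B:X\times Z\to Y$.

Next, regard $u$, $T_tu$, and $(T_tu-u)/r$ as functions of $\omega$. By \eqref{eq:lip} and $r\ge|t|$,
each defines a bounded linear map $X\to Z$. The scalar functions $t^2/r^2$ and $p^2/r^2$ belong to $Z$.
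Hence
\[
Q(u)=\frac{t^2}{r^2}+\Bigl(\frac{T_tu-u}{r}\Bigr)^2+\frac{p^2}{r^2}\,u\,T_tu
\]
is a continuous polynomial map $X\to Z$, and $Q(\mu)=1$. Choose a ball of $X$ centered at $\mu$ in which
$u>0$ and $\|Q(u)-1\|_Z<1/2$. A power series with radius of convergence $1$ defines a $C^\infty$ map on
the open unit ball of any Banach algebra. Therefore
\[
K(u)=(T_tu)^{N-2}\sum_{n=0}^\infty\binom{-\gamma}{n}\bigl(Q(u)-1\bigr)^n
\]
is a $C^\infty$ map from our ball into $Z$. Evaluation at a point $s$ is continuous and multiplicative
on $Y$, so $K(u)=(T_tu)^{N-2}Q(u)^{-\gamma}$ pointwise. Thus \eqref{eq:H} reads
\[
H(u)=B\bigl(u,K(u)\bigr),
\]
and $H$ is $C^\infty$ with values in $Y$.
\end{proof}

\subsection{Linearization at a straight cylinder}

\begin{proof}[Proof of Proposition~\ref{prop:H}(ii)]
The operator $L=DH(\mu)$ commutes with translations and with $s\mapsto-s$, since $H$ does. In particular
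$L\sin(k\,\cdot)$ is odd and vanishes at $0$. From $T_sc_k=\cos(ks)\,c_k-\sin(ks)\sin(k\,\cdot)$ we get
\[
(Lc_k)(s)=(LT_sc_k)(0)=(Lc_k)(0)\,\cos(ks).
\]
Differentiating $H(\mu)=\mu^{-\alpha}b/\alpha$ gives $L1=-\mu^{-1-\alpha}b$. It remains to show that
$w=1-c_k$ satisfies $(Lw)(0)=-\mu^{-1-\alpha}h(k\mu)$.

We have $0\le w\le2$ and $w(0)=0$. So, for $0<\eps<1$, the set $E_{\mu+\eps w}$ contains $E_\mu$, and
both boundaries pass through $x=(0,\mu e_1)$. Subtracting the two expressions \eqref{eq:def} and writing
$y=(t,(\mu+\eps\rho)\sigma)$, we find
\begin{align*}
\frac{H(\mu+\eps w)(0)-H(\mu)}{\eps}
&=-\frac2\eps\int_{E_{\mu+\eps w}\setminus E_\mu}\frac{dy}{|y-x|^{N+\alpha}}\\
&=-2\int_\Omega\int_0^{w(t)}
\frac{(\mu+\eps\rho)^{N-2}}{\bigl(t^2+\eps^2\rho^2+\mu(\mu+\eps\rho)p^2\bigr)^{\gamma}}\,d\rho\,d\omega .
\end{align*}
The last integrand is at most $(\mu+2)^{N-2}(t^2+\mu^2p^2)^{-\gamma}$, and $wG\in L^1(\R)$. By dominated
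convergence and the change of variable $t\to\mu t$,
\[
(Lw)(0)=-2\mu^{N-2}\int_\Omega\frac{1-\cos kt}{(t^2+\mu^2p^2)^{\gamma}}\,d\omega
=-\mu^{-1-\alpha}h(k\mu).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Dependence on the parameter in the uniform norm}\label{sec:uniform}

We show that the local norms in Theorem~\ref{thm:main}(i) cannot in general be replaced by global ones,
however the branch is constructed. We use one outside fact \cite[Theorem~12]{AV}: at each boundary point
of a $C^2$ set, $(1-\alpha)H_E$ converges as $\alpha\to1$ to the classical mean curvature times a
positive constant depending only on $N$. For $E_u\subset\R^3$ the classical mean curvature is
\[
\mathcal H(u)=u^{-1}(1+u'^2)^{-1/2}-u''(1+u'^2)^{-3/2}.
\]

\begin{proposition}\label{prop:uniform}
Let $(u_a)$ be any family of the form \eqref{eq:form}, with $R>0$, $\lambda$ continuous, $\lambda(0)=1$,
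and $v_a$ of period $2\pi$, which satisfies (ii)--(iv). Suppose that $a\mapsto u_a$ is $C^3$ in the norm
of $C^{1,\beta}(\R)$ for some $\beta\in(\alpha,1)$. Then $\lambda\equiv1$. If $N=3$ and $\alpha$ is close
to $1$, no such family exists.
\end{proposition}

\begin{proof}
Fix $a\ne0$. The mean value over $\R$ of $u_{a'}(s)\cos(\lambda(a)s)$ is continuous in $a'$ and equals
$a/(2\lambda(a))\neq0$ at $a'=a$. It vanishes unless $\lambda(a)/\lambda(a')$ is an integer. So $\lambda$
is constant near each $a\ne0$, and $\lambda\equiv1$.

Hence $u_a=R+ac_1+a^2w+a^3\tilde w+o(a^3)$, where $w$ and $\tilde w$ are even, $2\pi$-periodic, and
orthogonal to $c_1$. After decreasing $\beta$, their Fej\'er means converge in $C^{1,\beta}$. The bounds
\eqref{eq:lip} and \eqref{eq:key} also hold when $X$ and $Y$ are the $2\pi$-periodic functions of class
$C^{1,\beta}$ and $C^0$, because $|T_tu-u-tT_tu'|\le2\min\{|t|^{1+\beta},|t|\}\|u\|_{C^{1,\beta}}$. So
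Proposition~\ref{prop:H} holds in these spaces, with the same proof. Expanding $H(u_a)=H(R)$ to third
order gives
\begin{equation}\label{eq:three}
\begin{gathered}
DH(R)c_1=0,\qquad DH(R)w+\tfrac12D^2H(R)[c_1,c_1]=0,\\
\int_{-\pi}^{\pi}\bigl(D^2H(R)[c_1,w]+\tfrac16D^3H(R)[c_1,c_1,c_1]\bigr)\,c_1\,ds=0 .
\end{gathered}
\end{equation}
The first equation says that $h(R)=b$. By translation invariance, the even function $D^2H(R)[c_1,c_1]$
is a quadratic form in $(\cos s,\sin s)$. So it lies in the span of $c_0$ and $c_2$, and by
\eqref{eq:mk} so does $w$. Thus \eqref{eq:three} involves only the map $F_\alpha=(1-\alpha)PH|_V$, where
$P$ is the $L^2$ projection onto $V=\operatorname{span}\{c_0,c_1,c_2\}$.

Now let $N=3$, and suppose that \eqref{eq:three} holds along a sequence $\alpha\to1$. Take $\mu=1$ in the
proof of Proposition~\ref{prop:H}(i), with the spaces $C^2$ and $C^0$. The upper bound on $G$ is uniform
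in $\alpha$, while $b$ and $\int_\R\min\{t^2,|t|\}|t|^{-2-\alpha}dt$ are $O(1/(1-\alpha))$. So
$(1-\alpha)B$ stays bounded. Also, $Q$ does not depend on $\alpha$ and $|\binom{-\gamma}{n}|\le n+1$.
Hence each derivative of $F_\alpha$ is uniformly bounded on a fixed neighborhood of $1$ in $V$. By the
Arzel\`a--Ascoli theorem, $F_\alpha$ converges in $C^3$ near $1$ to a positive multiple of
$P\mathcal H|_V$.

Since $D\mathcal H(\mu)c_k=(k^2-\mu^{-2})c_k$, the limit eigenvalue for $k=1$ changes sign at $\mu=1$,
and those for $k=0,2$ do not vanish there. It follows that $R\to1$, that $w$ converges, and that
\eqref{eq:three} holds in the limit with $\mathcal H$ in place of $H$ and $R=1$. Up to terms of order
four,
\[
\mathcal H(1+f)=1-(f+f'')+\bigl(f^2-\tfrac12f'^2\bigr)+\bigl(-f^3+\tfrac12ff'^2+\tfrac32f'^2f''\bigr).
\]
The second equation in \eqref{eq:three} becomes $w+w''=\cos^2s-\frac12\sin^2s$, so $w=\frac12\sin^2s$.
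The integral in \eqref{eq:three} then equals
$\int_{-\pi}^\pi(\cos^2s\,\sin^2s-\cos^4s)\,ds=-\pi/2$, a contradiction.
\end{proof}

\end{document}
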